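\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Liability for cascading disruptions in networks:\\ first-best solutions and the price of redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firms in a supply network invest in reliability, failures spread downstream, and the firms that fail share the losses.
We characterize the sharing rules that support efficient investment, and determine when they exist, in every acyclic network with monotone input requirements.
What can be guaranteed is governed by the network's \emph{redundancy} $r$, the largest size of a minimal set of breakdowns that stops some firm.
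If $r=1$, as when every firm needs all of its suppliers, an explicit rule makes efficient investment the only outcome to survive iterated strict dominance.
In every other network, efficiency can be unattainable.
The worst-case ratio of second-best to first-best cost is at most $4/3$ for $r=2$ and equals $(1+o(1))\,r/(2\ln r)$ as $r$ grows, whatever the size and shape of the network.
\end{abstract}

\section{Introduction}

Production rarely takes place along a single line.
A manufacturer combines parts from several suppliers, these may depend on a common source, and critical parts are often procured from more than one firm.
When deliveries fail, several firms may be at fault at once, and it may be that none of them would have stopped production alone.
The rule that divides the losses determines how much each firm spends on being reliable.

\citet{GHS} solve this design problem for a chain.
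Their Theorem~1 says that investments are efficient exactly when the first agent to fail pays the expected harm that the failure causes, with the remaining losses left to agents downstream.
They close by asking how this carries over to networks, and point to merging paths and concurrent failures as the obstacles.
We answer this question, keeping their assumptions on technologies and liabilities.
We also allow agents to have alternative suppliers.

Theorem~\ref{TH:char} covers all networks.
A solution supports efficient investment if and only if each agent's direct liability equals the agent's harm \emph{on average} over the outcomes in which the agent is a disruptor.
Unlike in a chain, there may be no such solution, and the theorem gives a necessary and sufficient condition for existence.
Theorem~\ref{TH:conj} identifies the networks in which the condition always holds.
They are the \emph{conjunctive} networks, in which every failure can be traced to a single breakdown that would have sufficed to cause it.
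These include all directed acyclic graphs in which each agent needs every input.
In them, an explicit solution induces a supermodular, dominance-solvable game with an efficient equilibrium.

The difficulty elsewhere is easy to see.
If two alternative suppliers both break down, either could have prevented the loss, but the loss can be charged only once.
Our main result, Theorem~\ref{TH:price}, measures the cost of this constraint.
For every network of redundancy $r$, the worst-case ratio of the lowest attainable equilibrium cost to the efficient cost is $(1+o(1))\,r/(2\ln r)$.
The upper bound gives priority in liability to those who fall furthest short of an investment target, and then chooses the targets at random.
The lower bound holds against all solutions.
Proposition~\ref{PR:worst} shows that equilibrium selection cannot be dispensed with: already with three agents, the worst equilibrium of every solution may be arbitrarily inefficient.

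\medskip\noindent\emph{Related literature.}
The model and the idea of charging downstream agents are due to \citet{GHS}, who build on \citet{GHK}.
\citet{GHMR} study acyclic networks in which agents choose the path of a cancellation rather than invest.
They also describe a later version of \citet{GHS} that treats trees in which agents have several incoming arcs and one outgoing arc.
We have not seen that version and claim no novelty for such trees.

The conflict between balance and incentives goes back to \citet{Holmstrom}, and \citet{LM} give a general condition for efficiency in partnerships with random output.
For the apportionment of damages among several injurers, see \citet{KR} and \citet{GL}.
Our contribution is to tie this conflict to the structure of a cascade and to quantify it.

Several tools are borrowed.
The inequalities in Proposition~\ref{PR:support} are of the kind introduced by \citet{Border}.
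\citet{GoelHC} use related inequalities, and priority among agents, to divide a fixed prize among those who succeed in independent tasks.
Ranking agents to obtain a unique equilibrium is in the spirit of \citet{Winter}.
The first of our two upper bounds is the constant that \citet{Roughgarden} found for selfish routing with polynomial latencies, and the last step of its proof parallels \citet{CSS}.
Here that constant is asymptotically twice the true value.

\medskip\noindent\emph{Outline.}
Section~\ref{SECT:model} sets up networks and solutions.
Section~\ref{SECT:game} treats first-best solutions, conjunctive networks, externalities, and the efficiency loss, in this order.
Section~\ref{SECT:end} discusses the scope of the results and what remains open.

\section{Preliminaries}\label{SECT:model}

\subsection{Model}

The \textbf{agents} are $N=\{1,\dots,n\}$.
A \textbf{network} specifies for each agent $i$ a non-empty family $\mathcal S_i$ of subsets of $\{1,\dots,i-1\}$ that is closed under taking supersets.
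Its members are the sets of suppliers that suffice for $i$ to operate.
Let $W\subseteq N$ be the set of agents who suffer a \textbf{breakdown} of their own.
Recursively, $i$ is \textbf{supplied} if the set of earlier agents who deliver belongs to $\mathcal S_i$, and $i$ \textbf{delivers} if $i$ is supplied and $i\notin W$.
Otherwise, $i$ \textbf{fails}.
The \textbf{outcome} $F=F(W)$ is the set of agents who fail.
The \textbf{disruptors} $D=D(W)\subseteq W$ are those who fail although they are supplied.
Only $F$ is observed, but $D$ can be read off from it.
Induction along $1,\dots,n$ gives three facts.
\begin{itemize}
\item[(F1)] $F(W)$ is increasing in $W$, contains $W$, and is empty if $W$ is.
\item[(F2)] Whether $i$ is supplied depends only on breakdowns among $1,\dots,i-1$. If $i$ is not supplied, then $F(W\cup\{i\})=F(W\setminus\{i\})$.
\item[(F3)] $F(D(W))=F(W)$.
\end{itemize}

The failure of agent $k$ causes a \textbf{loss} $\ell_k>0$, and we write $\Lambda(F)=\sum_{k\in F}\ell_k$.
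Agents simultaneously choose unobservable investments, which form a \textbf{profile} $x\in\mathbb R^n_{\ge0}$.
Breakdowns are independent, and $i$ breaks down with probability $q_i(x_i)=1-p_i(x_i)$.
The \textbf{technology} $p_i\colon\mathbb R_{\ge0}\to[0,1]$ is continuous, strictly increasing, strictly concave, and differentiable on $(0,\infty)$, with $p_i(0)=0$ and $p_i'(y)\to\infty$ as $y\to0$.
In particular, $q_i>0$.
A \textbf{problem} on the network is a pair $\langle\ell,p\rangle$.

Let $L(q)$ be the expected loss when the breakdown probabilities are $q\in[0,1]^n$.
It is non-decreasing and affine in each coordinate.
The \textbf{total cost} is
\[
\TC(x)=L(q(x))+\sum_i x_i,
\]
and a profile $x^*$ that minimizes it is \textbf{efficient}.
One exists because $\TC$ is continuous and $\TC(x)\ge\sum_ix_i$.
We do not need it to be unique.

\subsection{Solutions}

A \textbf{solution} $\phi$ assigns liabilities $\phi_i(F)\ge0$ in each outcome $F$, such that $\phi_i(F)=0$ for $i\notin F$ and $\sum_i\phi_i(F)=\Lambda(F)$.
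The liability of a disruptor is \emph{direct}, and that of an agent who is not supplied is \emph{indirect}.
If each agent $i>1$ needs just agent $i-1$, this is the model of \citet{GHS}.

\subsection{Redundancy}

A set $K$ is a \textbf{cut} for agent $k$ if $k\in F(K)$.

\begin{definition}[Redundancy]
The redundancy $r$ of a network is the largest size of an inclusion-minimal cut for any agent.
The network is \textbf{conjunctive} if $r=1$.
\end{definition}

If each agent needs all of their in-neighbors in a directed acyclic graph, then $r=1$.
The simplest network with $r=2$ is \textbf{dual sourcing}: agents $1$ and $2$ need no inputs, and agent $3$ needs at least one of them.

In a conjunctive network, let $A_k=\{i\mid k\in F(\{i\})\}$.
Then $k\in A_k\subseteq\{1,\dots,k\}$, agent $k$ fails if and only if $W$ meets $A_k$, and $k$ is supplied if and only if $W$ misses $A_k\setminus\{k\}$.
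Moreover,
\begin{equation}\label{EQ:trans}
j\in A_k\implies A_j\subseteq A_k.
\end{equation}
Indeed, for $h\in A_j$, (F2) and (F1) give $F(\{h\})=F(\{h,j\})\supseteq F(\{j\})\ni k$.

\section{Strategic preparatory investments}\label{SECT:game}

\subsection{The game}

Under solution $\phi$, agent $i$ minimizes $C_i(x;\phi)=x_i+\E_x[\phi_i(F)]$.
By (F2), expected indirect liability does not depend on $x_i$, and expected direct liability has the form
\[
\E_x[\phi_i\one\{i\in D\}]=q_i(x_i)\,s_i(x_{-i};\phi).
\]
We call $s_i\in[0,\Lambda(N)]$ the agent's \textbf{stake}.
Thus $i$ minimizes $x_i+q_i(x_i)s_i$.
Define
\[
m_i(y)=1/p_i'(y),\qquad m_i(0)=0,\qquad b_i(y)=q_i(y)\,m_i(y).
\]
As $p_i$ is bounded and strictly concave, $m_i$ is a continuous increasing bijection of $\mathbb R_{\ge0}$.
The best response to any belief is therefore unique and equals $m_i^{-1}$ of the expected stake.
So all equilibria are pure, and one exists by Brouwer's theorem on $X_0=\prod_i[0,m_i^{-1}(\Lambda(N))]$.

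We say that $\phi$ \textbf{supports} $x$ if $x$ is a Nash equilibrium under $\phi$.
This holds if and only if
\begin{equation}\label{EQ:eq}
\E_x[\phi_i\one\{i\in D\}]=b_i(x_i)\quad\text{for each }i.
\end{equation}
Summing over agents, every supported profile satisfies
\begin{equation}\label{EQ:budget}
\sum_ib_i(x_i)\le L(q(x)).
\end{equation}
We also record that, by concavity,
\begin{equation}\label{EQ:concave}
m_i(y)\,\big(q_i(y)-q_i(z)\big)\le z-y\quad\text{for }0\le y\le z.
\end{equation}

\begin{proposition}\label{PR:support}
A profile $x$ is supported by some solution if and only if, for each $T\subseteq N$,
\[
\E_x[\Lambda(F)\one\{F\subseteq D\cap T\}]\le\sum_{i\in T}b_i(x_i)\le\E_x[\Lambda(F)\one\{D\cap T\ne\emptyset\}].
\]
\end{proposition}

\begin{proof}
Denote the three expressions by $\underline v(T)$, $b(T)$, and $\overline v(T)$.
The disruptors in $T$ pay the whole loss if $F\subseteq D\cap T$, and they never pay more than the whole loss.
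Necessity thus follows from \eqref{EQ:eq}.

Conversely, the vectors $(\E_x[\phi_i\one\{i\in D\}])_i$ generated by solutions form a compact convex set.
Its support function in direction $w\in\mathbb R^n$ is $\E_x[\Lambda(F)M]$, where $M=\max_{j\in F}w_j\one\{j\in D\}$ and $M=0$ if $F=\emptyset$.
For $\tau>0$, let $T_\tau^+=\{i\mid w_i>\tau\}$ and $T_\tau^-=\{i\mid w_i<-\tau\}$.
For $F\neq\emptyset$, we have $M>\tau$ exactly when $D$ meets $T^+_\tau$, and $M<-\tau$ exactly when $F\subseteq D\cap T^-_\tau$.
Hence
\[
\E_x[\Lambda(F)M]=\int_0^\infty\!\big(\overline v(T_\tau^+)-\underline v(T_\tau^-)\big)d\tau
\ge\int_0^\infty\!\big(b(T_\tau^+)-b(T_\tau^-)\big)d\tau=\sum_iw_ib_i(x_i).
\]
As $w$ is arbitrary, $(b_i(x_i))_i$ lies in the set, which is \eqref{EQ:eq}.
\end{proof}

\subsection{First-best solutions}

Fix an efficient profile $x^*$.
Write $p_i^*=p_i(x_i^*)$ and $q_i^*=q_i(x_i^*)$, and let $\E^*$ and $\Pr^*$ refer to $x^*$.
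Let
\[
\Delta_i=\E^*\big[\Lambda(F(W\cup\{i\}))-\Lambda(F(W\setminus\{i\}))\big].
\]
Given $x^*_{-i}$, the total cost is $x_i+q_i(x_i)\Delta_i$ plus a constant.
Therefore
\begin{equation}\label{EQ:foc}
m_i(x_i^*)=\Delta_i\ge\ell_i\Pr\nolimits^*(i\text{ is supplied}).
\end{equation}
If all agents before $i$ invest a positive amount, then $i$ is supplied with positive probability, so $x_i^*>0$.
By induction, all efficient investments are positive.
Define the \textbf{harm} of $i$ as $H_i=\Delta_i/\Pr^*(i\text{ is supplied})$.
By (F2), this is the expected additional loss from a breakdown of $i$, given that $i$ is supplied.

\begin{theorem}\label{TH:char}
In any network, a solution $\phi$ supports $x^*$ if and only if
\[
\E^*[\phi_i\mid i\in D]=H_i\quad\text{for each }i.
\]
Such a solution exists if and only if
\[
\sum_{i\in T}q_i^*\Delta_i\le\E^*[\Lambda(F)\one\{D\cap T\ne\emptyset\}]\quad\text{for each }T\subseteq N.
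\]
\end{theorem}

\begin{proof}
By \eqref{EQ:foc}, $b_i(x_i^*)=q_i^*\Delta_i=\Pr^*(i\in D)H_i$, so the first claim is \eqref{EQ:eq}.
For the second, it suffices to check that the left-hand inequalities in Proposition~\ref{PR:support} hold at $x^*$.
If $F\subseteq D\cap T$, then $\Lambda(F)=\sum_{i\in T}\ell_i\one\{i\in D\}$.
Hence $\underline v(T)\le\sum_{i\in T}\ell_i\Pr^*(i\in D)$, which is at most $\sum_{i\in T}q_i^*\Delta_i$ by \eqref{EQ:foc}.
\end{proof}

In a conjunctive network, the breakdown of $i$ is decisive for $k$ when $i\in A_k$ and no other member of $A_k$ breaks down.
With \eqref{EQ:trans}, this gives
\begin{equation}\label{EQ:harm}
\Delta_i=\sum_{k:\,i\in A_k}\ell_k\prod_{j\in A_k\setminus\{i\}}p_j^*,
\qquad
H_i=\sum_{k:\,i\in A_k}\ell_k\prod_{j\in A_k\setminus A_i}p_j^*.
\end{equation}
In a chain, the event $i\in D$ is a single outcome, and we recover Theorem~1 of \citet{GHS}.
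For graphs, they suggest taking the product over the agents on paths from $i$ to $k$.
Formula \eqref{EQ:harm} confirms this for a unique root.
In general, the average direct liability must also be discounted for the suppliers of $k$ that are neither upstream nor downstream of $i$.

\begin{remark}[Dual sourcing]
Here $\Delta_1=\ell_1+q_2^*p_3^*\ell_3$, symmetrically for agent $2$, and $\Delta_3=(1-q_1^*q_2^*)\ell_3$.
The inequality for $T=N$ reduces to $p_3^*\le1/2$.
This is also sufficient.
Let each disruptor pay their own loss and, when both suppliers fail, let each of them pay a further $p_3^*\ell_3$ and agent $3$ the rest.
So efficiency is out of reach precisely when the buyer's efficient reliability exceeds one half.
\hfill\textit{End of remark}
\end{remark}

\subsection{Conjunctive networks}

We now construct a first-best solution for all conjunctive networks.
For $j\in A_k$, let $\pi_{jk}=\prod_{h\in A_k,\,h>j}p_h^*$.
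Telescoping gives, for each $i\in A_k$,
\begin{equation}\label{EQ:tele}
\pi_{ik}+\sum_{j\in A_k,\,j>i}q_j^*\pi_{jk}=1.
\end{equation}

\begin{definition}[Solution $\phi^*$]
For each $k\in F$, let $i$ be the lowest-numbered disruptor in $A_k$ and divide $\ell_k$ as follows.
Agent $i$ pays $\pi_{ik}\ell_k$.
For each $j\in A_k$ with $j>i$, the amount $q_j^*\pi_{jk}\ell_k$ is paid by $j$ if $j$ is not supplied, and by $k$ otherwise.
\end{definition}

Agent $i$ exists by (F3), and $\phi^*$ is balanced by \eqref{EQ:tele}.
If there is any $j>i$ in $A_k$, then $i\ne k$, so $k$ is not supplied.
Thus all payments other than that of $i$ are indirect, and only agents who fail are charged.
On a chain, $\phi^*$ is the solution of the same name in \citet{GHS}.

\begin{theorem}\label{TH:conj}
The following are equivalent for a network.
\begin{itemize}
\item[(i)] It is conjunctive.
\item[(ii)] For each problem and each efficient $x^*$, some solution induces a supermodular, dominance-solvable game whose unique equilibrium is $x^*$.
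\item[(iii)] For each problem, some solution supports some efficient profile.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and consider $\phi^*$.
By \eqref{EQ:trans}, the lowest-numbered member of $A_k\cap W$ is supplied, and is therefore the lowest-numbered disruptor in $A_k$.
So $i$ is directly liable for $\pi_{ik}\ell_k$ exactly when $i$ breaks down and no earlier member of $A_k$ does.
That is,
\[
s_i(x_{-i};\phi^*)=\sum_{k:\,i\in A_k}\ell_k\,\pi_{ik}\prod_{h\in A_k,\,h<i}p_h(x_h).
\]
This is non-decreasing in $x_{-i}$ while $q_i$ is decreasing, so the game is supermodular.
The stake depends only on $x_1,\dots,x_{i-1}$, and by \eqref{EQ:harm} it equals $\Delta_i=m_i(x_i^*)$ when these are efficient.
Hence, once agents $1,\dots,i-1$ are restricted to their efficient investments, $x_i^*$ strictly dominates every other choice of $i$.
Induction on $i$ proves (ii).

Clearly (ii) implies (iii).
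Finally, (iii) fails when $r\ge2$ by the lower bound in Theorem~\ref{TH:price}, whose proof does not use the present result.
\end{proof}

\subsection{Internalizing externalities}

On a chain, \citet[Theorem~2]{GHS} show that $\phi^*$ has the further property that $\partial C_j(x^*;\phi)/\partial x_i=0$ for all $i$ and $j$.
We say that such a solution \textbf{internalizes externalities} at $x^*$.
Call a conjunctive network a \textbf{forest} if $h\in A_j$ whenever $h<j$ belong to a common set $A_k$.
In a forest, paths may branch but independent inputs never merge.

\begin{proposition}\label{PR:forest}
A network admits, for each problem and each efficient $x^*$, a solution that internalizes externalities at $x^*$ if and only if it is a forest.
\end{proposition}

\begin{proof}
In a forest, $H_j=\sum_{k:\,j\in A_k}\pi_{jk}\ell_k$.
Under $\phi^*$, agent $j$ pays $H_j$ as a disruptor and $q_j^*H_j$ when not supplied.
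So $C_j(x_j^*,x_{-j};\phi^*)=x_j^*+q_j^*H_j$ for all $x_{-j}$.
Together with Theorem~\ref{TH:conj}, this gives the property.

Conversely, a solution that internalizes externalities supports $x^*$, so the network is conjunctive by Theorem~\ref{TH:conj}.
Suppose it is not a forest.
Take a set $A_k$ that violates the definition, and let $h$ be its first member such that $A_h$ omits an earlier member of $A_k$.
Let $g$ be the first omitted member.
By \eqref{EQ:trans} and the choice of $h$, both $A_g\setminus\{g\}$ and $A_h\setminus\{h\}$ consist of the members of $A_k$ before $g$.
Thus $g$ and $h$ are supplied in the same event.

Let $\ell_k=1$, let the other losses sum to $1/2$, and give all agents the technology $1-\exp(-\sqrt{y/a})$.
As $a\to0$, we have $\TC(x^*)\to0$.
Since $\TC(x^*)\ge\ell_jq_j^*$ for each $j$, we can choose $a$ such that $\prod_jp_j^*>3/4$.
Then $H_g,H_h>3/4$ by \eqref{EQ:harm}.

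When $g$ and $h$ are not supplied, the outcome does not depend on whether $h$ breaks down.
When $g$ delivers, $g$ pays nothing.
So $\partial C_g/\partial x_h=0$ means that, conditional on $g\in D$, the expected liability of $g$ is the same whether or not $h$ breaks down.
By Theorem~\ref{TH:char}, $\E^*[\phi_g\mid g,h\in D]=H_g$, and likewise $\E^*[\phi_h\mid g,h\in D]=H_h$.
But $H_g+H_h>3/2=\Lambda(N)$, a contradiction.
\end{proof}

\subsection{Efficiency loss}

For a given network, define the \textbf{price of redundancy} as
\[
\rho=\sup_{\langle\ell,p\rangle}\frac{\inf\{\TC(x)\mid x\text{ is supported by some solution}\}}{\TC(x^*)}.
\]
For $r=1$, the solution $\phi^*$ shows that $\rho=1$.

\begin{theorem}\label{TH:price}
Every network of redundancy $r\ge2$ has $\rho>1$ and, for each $\theta>0$,
\[
\frac{r}{2+2\ln(r/2)}\le\rho\le\min\left\{\frac1{1-(r-1)r^{-r/(r-1)}},\ \max\Big\{\Big(\frac{e^\theta-1}\theta\Big)^r,\,1+\frac1\theta\Big\}\right\}.
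\]
In particular, $\rho\le4/3$ if $r=2$ and, uniformly over networks,
\[
\rho=(1+o(1))\,\frac r{2\ln r}\quad\text{as }r\to\infty.
\]
\end{theorem}

The upper bounds rest on two lemmas.
The first limits how fast the expected loss can fall when breakdowns become less likely.
Write $tq=(t_iq_i)_i$, and let a maximum over the empty set be zero.

\begin{lemma}\label{LE:thin}
Let $q,t\in[0,1]^n$, and take expectations under $q$. Then
\[
L(q)-L(tq)\le\E\Big[\sum_{k\in D}\ell_k(1-t_k^r)+\Lambda(F\setminus D)\max_{i\in D}(1-t_i^r)\Big].
\]
In particular, $L(\tau q)\ge\tau^rL(q)$ for each scalar $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
Draw $W$ under $q$ and retain each $i\in W$ independently with probability $t_i$.
The retained set $W'$ is distributed according to $tq$.
Condition on $W$.
An agent $k\in D$ belongs to $F(W')$ with probability at least $t_k\ge t_k^r$.
For $k\in F\setminus D$, (F3) shows that $D$ contains a minimal cut for $k$.
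This cut has at most $r$ members, so it is retained in full with probability at least $\min_{i\in D}t_i^r$, and then $k\in F(W')$.
Sum over $k\in F$ with weights $\ell_k$.
\end{proof}

The second lemma takes a target $z$ and finds an equilibrium in which the right-hand side above is paid by the agents who miss their targets.

\begin{lemma}\label{LE:target}
For each profile $z\le x^*$, there is a supported profile $x\le x^*$ such that, with $t_i=q_i(z_i)/q_i(x_i)$,
\[
L(q(x))\le L(q(z))+\sum_{i:\,x_i<z_i}b_i(x_i)(1-t_i^r).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of solutions in which every disruptor $i$ pays at least $\ell_i$.
It is non-empty, compact, and convex.
A member of $\Phi$ is a choice, separately for each outcome, of how to divide $\Lambda(F\setminus D)$ among the agents in $F$.
Let $w_i(y)=1-(q_i(z_i)/q_i(y))^r$, which is continuous and has the sign of $z_i-y$.

To $(x,\phi)\in X_0\times\Phi$, associate the pairs $(x',\psi)$ in which $x'$ is the profile of best responses to $x$ under $\phi$ and $\psi\in\Phi$ maximizes
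\[
\sum_F\sum_{i\in D}w_i(x_i)\,\psi_i(F).
\]
This correspondence has a closed graph and non-empty convex values.
By Kakutani's theorem, it has a fixed point $(x,\phi)$, and then $\phi$ supports $x$.
Write $w_i=w_i(x_i)$ and $w_i^+=\max\{w_i,0\}$.

Give the agents in $F\setminus D$ weight zero and each disruptor $i$ weight $w_i$.
In each outcome, $\phi$ assigns $\Lambda(F\setminus D)$ only to agents of maximal weight.
If that amount is positive, an agent of weight zero is available.
Therefore a disruptor with $w_i<0$ pays exactly $\ell_i$, and
\begin{equation}\label{EQ:priority}
\sum_{i\in D}w_i^+\phi_i(F)=\sum_{k\in D}\ell_kw_k^++\Lambda(F\setminus D)\max_{i\in D}w_i^+.
\end{equation}

We show $x_i\le x_i^*$ by induction on $i$.
This is clear if $x_i\le z_i$.
Otherwise $w_i<0$, and the induction hypothesis together with (F1), (F2), and \eqref{EQ:foc} gives
\[
m_i(x_i)=\ell_i\Pr\nolimits_x(i\text{ is supplied})\le\ell_i\Pr\nolimits^*(i\text{ is supplied})\le m_i(x_i^*).
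\]

Finally, apply Lemma~\ref{LE:thin} to $q(x)$ with the factors $\tilde t_i=\min\{t_i,1\}$.
We have $\tilde tq(x)\le q(z)$ and $1-\tilde t_i^{\,r}=w_i^+$.
By \eqref{EQ:priority} and \eqref{EQ:eq},
\[
L(q(x))-L(q(z))\le\E_x\Big[\sum_{i\in D}w_i^+\phi_i\Big]=\sum_iw_i^+b_i(x_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:price}]
We prove the two upper bounds, then the lower bound, and then compare them.

\textsc{Efficient targets:}
Apply Lemma~\ref{LE:target} with $z=x^*$, so that all $t_i\le1$.
By \eqref{EQ:concave}, $x_i^*-x_i\ge b_i(x_i)(1-t_i)$.
Let $\beta=\max_{t\in[0,1]}(t-t^r)=(r-1)r^{-r/(r-1)}$.
Using \eqref{EQ:budget},
\[
\TC(x)-\TC(x^*)\le\sum_ib_i(x_i)(t_i-t_i^r)\le\beta L(q(x))\le\beta\,\TC(x).
\]
Hence $\rho\le1/(1-\beta)$.

\textsc{Random targets:}
Take any $z\le x^*$ and the profile $x$ given by Lemma~\ref{LE:target}.
If $x_i<z_i$, then \eqref{EQ:concave} and the monotonicity of $m_i$ give
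\[
b_i(x_i)=q_i(z_i)m_i(x_i)+\big(q_i(x_i)-q_i(z_i)\big)m_i(x_i)\le b_i(z_i)+z_i-x_i.
\]
So $x_i+b_i(x_i)\le x_i^*+b_i(z_i)$ for these agents, while $x_i\le x_i^*$ for the others.
It follows that
\begin{equation}\label{EQ:anyz}
\TC(x)\le L(q(z))+\sum_ib_i(z_i)+\sum_ix_i^*.
\end{equation}

Now draw $V_1,\dots,V_n$ independently and uniformly from $[0,\theta]$, and define $z_i\le x_i^*$ by
\[
q_i(z_i)=\min\{1,e^{V_i}q_i^*\}.
\]
The vector $\bar q=\E[q(z)]$ satisfies $\bar q\le\lambda q^*$, where $\lambda=(e^\theta-1)/\theta>1$.
As $L$ is affine in each coordinate and the $z_i$ are independent, Lemma~\ref{LE:thin} gives
\[
\E[L(q(z))]=L(\bar q)\le\lambda^rL(\bar q/\lambda)\le\lambda^rL(q^*).
\]
Next, let $u_i(y)=-\ln q_i(y)$, so that $u_i'=1/b_i$.
Then $u_i(z_i)=\max\{0,u_i(x_i^*)-V_i\}$.
Since $b_i(0)=0$, a change of variables yields
\[
\E[b_i(z_i)]\le\frac1\theta\int_0^{x_i^*}b_i(y)u_i'(y)\,dy=\frac{x_i^*}\theta.
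\]
For some realization of $z$, the right-hand side of \eqref{EQ:anyz} is at most its mean.
For that realization,
\[
\TC(x)\le\lambda^rL(q^*)+(1+1/\theta)\sum_ix_i^*,
\]
which proves the second upper bound.

\textsc{Lower bound:}
Let $K$ be a minimal cut of size $r$ for some agent $k$.
Fix $\mu>0$ and a small $\eta>0$, and set $a=e^{-\mu}/(2\mu)$.
Let $\ell_k=1$ and $\ell_j=\eta$ for $j\ne k$.
Let $p_i(y)=1-\exp(-\sqrt{y/a_i})$, where $a_i=a$ for $i\in K$ and $a_i=\eta^2$ otherwise.
These technologies are admissible.
In terms of $u_i=-\ln q_i$, we have $x_i=a_iu_i^2$ and $b_i=2a_iu_i$.
Define the convex function
\[
f(U)=e^{-U}+aU^2/r,\qquad\text{for which }f'(\mu)=-(1-1/r)e^{-\mu}<0.
\]

Let $x$ be any supported profile and $U=\sum_{i\in K}u_i$.
The expected loss is at least $e^{-U}$ because $K$ is a cut for $k$, and at least $2aU$ by \eqref{EQ:budget}.
Investments in $K$ sum to at least $aU^2/r$.
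If $U\le\mu$, then $\TC(x)\ge f(U)\ge f(\mu)$.
If $U\ge\mu$, then $\TC(x)\ge2a\mu+a\mu^2/r=f(\mu)$.

For comparison, take any $U\ge0$ and set $u_i=U/r$ for $i\in K$ and $u_i=\ln(1/\eta)$ otherwise.
If no agent outside $K$ breaks down, then by minimality $k$ fails only when all of $K$ breaks down.
Hence
\[
\TC(x^*)\le f(U)+2n\eta+n\eta^2(\ln\eta)^2.
\]
Letting $\eta\to0$ gives $\rho\ge f(\mu)/f(U)$ for each $U\geq 0$.
As $f'(\mu)<0$, we have $\rho>1$, which is all that is claimed for $r=2$.
For $r\ge3$, choose $\mu=\ln(r/2)$ and $U=2\mu$ to obtain
\[
\rho\ge\frac{e^{-\mu}}{e^{-2\mu}+4a\mu^2/r}=\frac1{e^{-\mu}+2\mu/r}=\frac r{2+2\ln(r/2)}.
\]

\textsc{Asymptotics:}
Let $R=r/(2\ln r)$ and $\theta=(2/r)\ln R$.
Since $\ln\lambda=\theta/2+O(\theta^2)$ and $r\theta^2\to0$, we have $\lambda^r=(1+o(1))R$.
Both $1+1/\theta$ and the lower bound also equal $(1+o(1))R$.
\end{proof}

Theorem~\ref{TH:price} lets the designer recommend an equilibrium, whereas Theorem~\ref{TH:conj} needs no such recommendation.
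The difference is unavoidable.

\begin{proposition}\label{PR:worst}
For each $B>0$, there is a problem on the dual-sourcing network in which every solution has an equilibrium $x$ with $\TC(x)>B\cdot\TC(x^*)$.
\end{proposition}

\begin{proof}
We specify technologies by their marginal costs.
Let $c_i\colon(\underline q_i,1]\to\mathbb R_{\ge0}$ be continuous and strictly decreasing, with $c_i(1)=0$ and infinite integral.
Then $x_i=\int_{q_i}^1c_i$ defines an admissible technology with $m_i(x_i)=c_i(q_i)$, so best responses solve $c_i(q_i)=s_i$.
For $0<\varepsilon\le1/10$, let $\ell=(\varepsilon^5,\varepsilon^5,1)$, $\underline q_1=\underline q_3=0$, and $\underline q_2=\varepsilon^3/2$.
Choose the $c_i$ such that
\begin{align*}
&c_1(1/2)=\varepsilon^4,\quad c_1(\varepsilon)=2\varepsilon^4,\quad c_1(\varepsilon/2)=\varepsilon^2,\quad c_1(\varepsilon^5)=2\varepsilon^2,\\
&c_2(3/4)=\varepsilon^6,\quad c_2(1/2)=\varepsilon^4,\quad c_2(\varepsilon^3)=2\varepsilon^4,\qquad c_3(\varepsilon^5)=\varepsilon^5.
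\end{align*}
The profile with $q=(\varepsilon,\varepsilon^3,\varepsilon^5)$ shows that $\TC(x^*)\le5\varepsilon^4+4\varepsilon^5\le6\varepsilon^4$.
Any profile with $q_1\le\varepsilon/4$ has $x_1\ge\int_{\varepsilon/4}^{\varepsilon/2}c_1\ge\varepsilon^3/4$.

Fix a solution and let $\alpha=\phi_1(N)$.
An agent who fails alone pays their own loss, and no liability exceeds $2$.
Hence
\[
\alpha q_2\le s_1\le\alpha q_2+2q_3+\varepsilon^5,\qquad
\varepsilon^5p_1p_3\le s_2\le2q_1+2q_3+\varepsilon^5,\qquad
s_3\ge p_1p_2.
\]

Suppose first that $\alpha\ge4\varepsilon^2$.
Consider the box of profiles in $X_0$ with $q_1,q_3\le\varepsilon^5$ and $1/2\le q_2\le3/4$.
On it, $s_1\ge2\varepsilon^2$, $\varepsilon^6\le s_2\le\varepsilon^4$, and $s_3\ge1/8$.
So best responses map the box into itself.
By Brouwer's theorem it contains an equilibrium, and this costs at least $\varepsilon^3/4$.

Suppose instead that $\alpha<4\varepsilon^2$, and take any equilibrium.
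If $q_1\le\varepsilon/4$, it costs at least $\varepsilon^3/4$, so assume $q_1>\varepsilon/4$.
If $q_1\ge1/2$ or $q_2\ge1/2$, the expected loss is at least $q_1q_2\ge\varepsilon^3/4$.
Otherwise $s_3\ge1/4$, so $q_3\le\varepsilon^5$ and
\[
\varepsilon^4\le s_1\le4\varepsilon^2q_2+3\varepsilon^5.
\]
This gives $q_2\ge\varepsilon^2/8$ and an expected loss of at least $\varepsilon^3/32$.

In all cases, some equilibrium costs at least $\TC(x^*)/(192\varepsilon)$.
Take $\varepsilon$ small.
\end{proof}

\section{Concluding remarks}\label{SECT:end}

\subsection{Richer liability rules}

The lower bound in Theorem~\ref{TH:price} uses nothing about solutions beyond \eqref{EQ:budget}.
That inequality survives if all breakdowns are observed, if agents who deliver can be charged, and if some losses are left uncovered.
Indeed, for payments $\psi_i(W)\ge0$ with $\sum_i\psi_i\le\Lambda(F)$, an equilibrium has $m_i(x_i)\le\E[\psi_i\mid i\in W]$, and so $b_i(x_i)\le\E[\psi_i]$.
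None of these relaxations therefore changes the asymptotic price $r/(2\ln r)$.
Among outcome-based payment rules, lowering it requires either negative liabilities or total charges above the realized loss.

\subsection{Small redundancy}

Theorem~\ref{TH:price} determines exactly when $\rho=1$, and it gives the leading term of $\rho$, including its constant, as $r$ grows.
It does not give the exact value for a fixed $r\ge2$.
For instance, we show only that $1<\rho\le4/3$ when $r=2$.
We also do not know whether two networks with the same redundancy can have different prices.

\end{document}
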